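# Mapping Gravitational Edge Modes to Null Infinity along Light Rays

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that outgoing light rays define an exact symplectomorphism from the edge modes of a finite null hypersurface to an open subset of the cotangent bundle of the generalized BMS group. The background may be any asymptotically flat vacuum spacetime, the hypersurface may have shear, and the cut must be visible from null infinity. For a Minkowski light cone, reduction by translations gives a Lorentz covariant bijection onto the entire phase space of the soft graviton and the supertranslation Goldstone mode. The Einstein equations reproduce the map to first order in the momenta, and we compute the nonlinear correction in closed form.

## 1 Introduction

The gravitational phase space of a finite region contains edge modes localized on its corner [1]. For a spherical causal diamond in Minkowski spacetime, these are the area of the corner and an offset $\alpha$ in null time [2]. The leading infrared sector of asymptotically flat gravity also consists of one conjugate pair on a sphere, the supertranslation Goldstone mode $C$ and the soft graviton mode $N$ [3].

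The two pairs were first related in spherical symmetry [4]. Ciambelli, He, Klinger and Zurek [5] then considered an arbitrary cut $r=L=\bar L+\epsilon$ of a Minkowski light cone, and proposed the identification

$$
\tfrac14\Box(\Box+2)N=\epsilon,\qquad C=2\alpha L .\tag{1.1}
$$

This preserves the brackets, but it has several limitations. It concerns only the spin-0 modes of a shear-free cone in flat space. It depends on a background $\bar L$ and on a choice of an additive functional of $L$ in $C$. As we explain in Section 3.1, it is not a bijection and cannot be Lorentz covariant. Backreaction and the precise relation to memory were left open in [5].

The canonical theory of finite null hypersurfaces has developed quickly [6–8]. Asymptotic charges have been recovered from finite-distance null geometry [9], and memory has been studied on finite screens [10]. In gauge theory, edge modes have been tied to soft modes by Wilson lines along null rays [11], which is the closest precedent for our approach. To our knowledge, these works do not give a covariant symplectomorphism for gravity at finite size.

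In this paper we construct one, by following the light rays that leave the cut. For a Minkowski cone with its tip at the origin, the result is

$$
C(y)=-\max_{x}L(x)(1+x\cdot y),\qquad
\tfrac14\Box(\Box+2)N\,d^2y=\alpha L\big(1+|D\log L|^2\big)\,d^2x .\tag{1.2}
$$

Here the unit vector $x$ labels a point of the cut, and $y$ is the direction of the ray leaving it. The roles in (1.1) are exchanged: the shape of the cut is the Goldstone mode, and the null time offset is the soft graviton. We establish the following.

1. **General backgrounds.** The map exists for any null hypersurface with nonvanishing expansion in an asymptotically flat vacuum spacetime, on all cuts whose rays reach $\mathscr I^+$ without focusing or crossing. It includes the spin-1 edge modes, which become superrotations and their momenta.
2. **A global isomorphism.** For the Minkowski cone, reduction by translations gives a Lorentz covariant symplectomorphism onto the whole soft phase space. A second covariant map, which requires a length scale, does the same for arbitrary cuts.
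3. **Uniqueness.** Up to constants, these are the only two covariant maps built from $L$ and its first derivatives. Only the light-ray map is scale covariant.
4. **Dynamics.** The Einstein equations carry a change of the edge momenta into a change of the Bondi mass and angular momentum aspects. At first order this transport is our map. We compute the remainder exactly and show that no other symplectomorphism can remove it.

We also obtain an exact formula for the memory in terms of $L$.

Several ingredients are classical. The transform relating $L$ and $C$ in (1.2) is that of the reflector antenna problem [12], and is a form of light-cone duality [13]. The wavefronts determined by cuts of $\mathscr I^+$ are treated in [14]. Our contribution is to lift this geometry to the edge-mode phase space and to prove the four statements above.

Section 2 constructs the finite phase space. Section 3 derives the map and proves statements 1–3. Section 4 treats backreaction and memory, and Section 5 discusses what remains open. The radial integration needed for statement 4 is in Appendix A.

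## 2 Edge modes of finite null hypersurfaces

We work in four dimensions with signature $(-+++)$, and all fields are smooth. The unit sphere has metric $\gamma$, covariant derivative $D$, Laplacian $\Box$, and area element $d^2x$ or $d^2y$.

### 2.1 Reducing the phase space to the cut

Let $\mathcal H$ be a null hypersurface in a vacuum spacetime, with a sphere of generators and nowhere vanishing expansion. Consider the segment between a cut $\mathcal B$ and a fixed later cut. We cover it by coordinates $(U,s^i)$, with $\mathcal B$ at $U=0$, and write the null generator as $\ell=\partial_U+w^i\partial_i$.

The cuts of constant $U$ have metric $q_{ij}$, derivative $\mathcal D_i$, and area element $dA=\varphi\,d^2s$. We denote the expansion, shear, inaffinity and Hájiček connection of $\ell$ by $\theta$, $\sigma_{ij}$, $\kappa$ and $\pi_i$, and set $\mu=\kappa+\theta/2$. The symplectic potential is [6]

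$$
\Theta=\frac1{8\pi G}\int dU\,dA\,\Big[\tfrac12(\sigma^{ij}-\mu q^{ij})\,\delta q_{ij}-\pi_i\,\delta w^i\Big].\tag{2.1}
$$

This is invariant under field-independent, $U$-dependent relabelings of $s^i$, so we may evaluate it at a configuration with $w^i=0$. There the Raychaudhuri and Damour equations read

$$
(\partial_U+\theta)\theta=\mu\theta-\sigma_{ij}\sigma^{ij},\qquad
(\partial_U+\theta)\pi_i=\partial_i\mu-\mathcal D_j\sigma^j{}_i .\tag{2.2}
$$

To isolate the edge modes, we fix the degenerate metric of $\mathcal H$ and vary the coordinates on it, including the position of $\mathcal B$. The coordinates are held fixed near the future end. The first equation in (2.2) then determines $\mu$, and we allow $\pi_i$ to be any solution of the second. A variation of the coordinates is a vector field $\tau\ell+\xi^i\partial_i$.

For the part along $\ell$, we have $\delta q_{ij}=\tau(2\sigma_{ij}+\theta q_{ij})$, $\delta\varphi=\tau\theta\varphi$ and $\delta w^i=0$. By the Raychaudhuri equation, the integrand of (2.1) becomes

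$$
\varphi\tau(\sigma_{ij}\sigma^{ij}-\mu\theta)
=-\big(\partial_U\log|\theta|+\theta\big)\delta\varphi
=-\partial_U\big(\log|\theta|\,\delta\varphi\big)+\delta\big[\varphi\theta(\log|\theta|-1)\big].\tag{2.3}
$$

The integral of the last bracket is invariant under relabelings of $s^i$. It therefore contributes an exact term to $\Theta$, which we drop.

For the tangential part, we have $\delta q_{ij}=2\mathcal D_{(i}\xi_{j)}$ and $\delta w^i=-\partial_U\xi^i$. After an integration by parts on the sphere, the Damour equation turns the integrand into $\partial_U(\varphi\,\pi_i\xi^i)$. Both parts thus localize on $\mathcal B$.

Now fix a future-directed generator field $\ell_0$ on $\mathcal H$, with expansion $\theta_0$, and define $\alpha$ on $\mathcal B$ by $\ell=e^\alpha\ell_0$. Then $\log|\theta|=\alpha+\log|\theta_0|$. The second term is a fixed function on $\mathcal H$, and contributes the variation of $-\int dU\,dA\,\theta\log|\theta_0|$.

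Let $X(s)$ be the embedding of $\mathcal B$. Dropping exact terms, we arrive at

$$
\Theta_{\mathcal B}=\frac1{8\pi G}\oint dA\,\big(\alpha\,\theta\tau-\pi_i\xi^i\big),\qquad \delta X=\tau\ell+\xi^i\partial_iX .\tag{2.4}
$$

Since $\theta\ne0$, the pair $(\alpha,\pi_i)$ ranges over all smooth covectors at $X$. The edge-mode phase space $\mathcal P$ is therefore the cotangent bundle of the space of parametrized cuts.

The spin-0 phase space $\mathcal P_0$ consists of an unparametrized cut and a function $\alpha$ on it, with the first term of (2.4) as potential. It is the quotient of the locus $\pi_i=0$ by reparametrizations. Equivalently, one may freeze the labels of the generators, so that $\pi_i$ drops out, as in [5].

### 2.2 Cuts of a Minkowski light cone

Let $\mathcal H$ be the past light cone of a point $p$. A cut is

$$
X(x)=p+L(x)\,(-1,x),\qquad x\in S^2\subset\mathbb R^3,\qquad L>0 .
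$$

We choose $\ell_0=p-X$, which makes $\alpha$ a scalar under Lorentz transformations about $p$. The potential on $\mathcal P_0$ is

$$
\Theta_{\mathcal B}=\frac1{4\pi G}\oint d^2x\,\alpha L\,\delta L .\tag{2.5}
$$

Its exterior derivative is the symplectic form of [5]. Our clock corresponds to $e^{\kappa U}$ in that paper, and our $\alpha$ to its $\alpha-\log(\kappa L)$. This shift does not affect the symplectic form, because $\kappa$ is taken there to be a function of $L$.

We next follow the outgoing rays. Set $k(y)=(1,y)$ and $T_p(y)=-k(y)\cdot p$. The ray through $X(x)$ with direction $y$ reaches $\mathscr I^+$ at retarded time

$$
-k(y)\cdot X=T_p(y)-L(x)(1+x\cdot y).\tag{2.6}
$$

It is normal to $\mathcal B$ exactly when (2.6) is stationary in $x$. One solution is $y=-x$, the generator of the cone. With $v=D\log L$, the other is

$$
y=\frac{(1-|v|^2)\,x-2v}{1+|v|^2},\qquad
W\equiv L(1+x\cdot y)=\frac{2L}{1+|v|^2}.\tag{2.7}
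$$

The second fundamental form $\chi=dk\cdot dX$ along this normal is the Hessian of (2.6) in $x$, namely

$$
\chi=W\Big[\tfrac12(1-|v|^2)\gamma+v\otimes v-Dv\Big].\tag{2.8}
$$

We call the cut *convex* if $\chi>0$. This is an open, Lorentz invariant condition, and round cuts satisfy it.

For a convex cut, $dy$ is injective. The map $x\mapsto y$ is then a covering of the sphere, and hence a diffeomorphism. For fixed $y$, the maximum of $L(x)(1+x\cdot y)$ is positive, so it is attained at the unique $x$ obeying (2.7). The rays therefore end on the smooth cut $u=C(y)$, where

$$
C=T_p-W,\qquad W(y)=\max_xL(x)(1+x\cdot y).\tag{2.9}
$$

To invert this relation, differentiate $W$ in $y$. Stationarity in $x$ gives $DW=L\,(x-(x\cdot y)y)$, so that

$$
Lx=(W-L)\,y+DW,\qquad L=\frac{W^2+|DW|^2}{2W}.\tag{2.10}
$$

The second equation follows by squaring the first. Differentiating once more, we find

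$$
dX=-k\,dL+(0,R\,dy),\qquad
R_{AB}=D_AD_BW+\frac12\Big(W-\frac{|DW|^2}{W}\Big)\gamma_{AB},\tag{2.11}
$$

where $R$ acts as an endomorphism of the tangent plane. It follows that

$$
L^2|dx|^2=|R\,dy|^2,\qquad dA=\det R\;d^2y,\qquad \chi=R_{AB}\,dy^Ady^B .\tag{2.12}
$$

Thus every convex cut determines an element of

$$
\mathcal W=\{W\in C^\infty(S^2):\ W>0,\ R>0\}.
$$

Conversely, given $W\in\mathcal W$, define $L$ and the unit vector $x$ by (2.10). Equations (2.11) and (2.12) then hold. They show that $y\mapsto x$ is a local, hence global, diffeomorphism, and that the resulting cut is convex with outgoing normal $k(y)$. So (2.9) is a bijection from convex cuts onto $\mathcal W$.

We will need two properties of this open set.

* **It is convex.** The function $|DW|^2/W$ is jointly convex in $(W,DW)$ for $W>0$, so $R$ is a concave function of $W$ in the sense of quadratic forms.
* **Every smooth function enters it after adding a large constant.** Under $W\to W+c$, we have $R=\frac c2\gamma+O(1)$ uniformly as $c\to\infty$.

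## 3 Transporting the edge modes to null infinity

### 3.1 Review of the infrared phase space

Let $(u,y^A)$ be Bondi coordinates on $\mathscr I^+$. The initial shear is $-2D_{\langle A}D_{B\rangle}C$ and its total change is $D_{\langle A}D_{B\rangle}N$, where the brackets denote the trace-free part. Both scalars are defined modulo the space $\mathcal T$ of harmonics with $l\le1$, which are the translations. They form the phase space $\Gamma_{\rm soft}$, with [3, 5]

$$
\Omega_{\rm soft}=\frac1{32\pi G}\oint d^2y\,\delta C\wedge\Box(\Box+2)\delta N
=\frac1{4\pi G}\oint d^2y\,\delta M\wedge\delta C,\qquad
M=-\tfrac18\Box(\Box+2)N .\tag{3.1}
$$

To linear order in the news, and for vanishing final mass, $M$ is the initial Bondi mass aspect.

It is useful to restore the translations. Let $\Gamma_0$ be the space of all pairs of functions $(C,M)$, with the second form in (3.1). This is the cotangent bundle of the space of cuts $u=C(y)$; see [15] for the relation between cuts and vacua. Translations are generated by

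$$
P^\mu=\frac1{4\pi G}\oint d^2y\,M\,k^\mu(y).
$$

The operator $\Box(\Box+2)$ has eigenvalues $(l-1)l(l+1)(l+2)$, so its kernel is $\mathcal T$ and its range is $\{P^\mu=0\}$. Hence

$$
\Gamma_{\rm soft}=\{(C,M)\in\Gamma_0:\ P^\mu=0\}/\mathcal T .\tag{3.2}
$$

To include superrotations, we use parametrized cuts $s\mapsto\big(C(y(s)),y(s)\big)$, where $y(s)$ is a diffeomorphism. The generalized BMS group [16] acts simply transitively on these. Its cotangent bundle $\Gamma$ has the potential

$$
\Theta_\infty=\frac1{8\pi G}\oint d^2y\,\big(2M\,\delta C+J_AY^A\big),\qquad Y^A=\delta y^A|_s .\tag{3.3}
$$

This is the usual pairing of the mass and angular momentum aspects with supertranslations and superrotations [17].

We can now see why (1.1) must be modified. It requires the $l\le1$ part of $\epsilon$ to vanish, and it forgets the $l\le1$ part of $\alpha L$. Since $L>0$, it reaches only those $N$ with $\Box(\Box+2)N>-4\bar L$.

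There is also an obstruction that does not depend on the formula. The Lorentz group fixes the point $C=N=0$. It fixes no cut of the cone, because it acts transitively on the cone. Therefore *no Lorentz covariant map from $\Gamma_{\rm soft}$ into $\mathcal P_0$ exists*. We will avoid this obstruction by performing the reduction (3.2) on the finite side as well.

### 3.2 The isomorphism in a general background

Let the spacetime of Section 2.1 be asymptotically flat, with a smooth conformal completion. We call a cut $\mathcal B$ *visible* if its future null normal geodesics transverse to $\mathcal H$ sweep out an embedded null hypersurface $\mathcal N$ in the completion, free of caustics and ending on a smooth cut $u=C(y)$ of $\mathscr I^+$. Since $\mathcal N$ together with its two boundaries is compact, this is an open condition.

The rays map a parametrized visible cut to a parametrized cut of $\mathscr I^+$. This map has a smooth local inverse: the rays shot back from a nearby cut of $\mathscr I^+$ meet $\mathcal H$ transversally in a nearby visible cut.

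If $\mathcal H$ is achronal, the map is also injective. Suppose a ray crossed $\mathcal H$ transversally at $X_1$ and met it again later at $X_2$. A point just before $X_1$ on its generator would be joined to $X_2$ by a broken null curve, and hence by a timelike curve. So each ray crosses $\mathcal H$ transversally at most once.

To compute the differential, we use Bondi–Sachs coordinates adapted to $\mathcal N$. Let $\hat u$ be the optical function equal to $u-C(y)$ on $\mathscr I^+$, let $y^A$ be constant along its rays, and let $r$ be the areal radius. By the Raychaudhuri equation, $r$ is concave in the affine parameter. It also tends to infinity, so its derivative is positive and it is a good coordinate on all of $\mathcal N$. The metric is

$$
ds^2=-\frac Vr e^{2\beta}d\hat u^2-2e^{2\beta}d\hat u\,dr
+r^2h_{AB}(dy^A-\mathcal U^Ad\hat u)(dy^B-\mathcal U^Bd\hat u),\tag{3.4}
$$

with $\det h=\det\gamma$. The cut $\mathcal B$ lies at $\hat u=0$ and $r=r_{\mathcal B}(y)$. We define

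$$
H^{AB}=\frac{e^{2\beta}}{r^2}h^{AB},\qquad
\mathcal G^{AB}=\int_{r_{\mathcal B}}^\infty dr\,H^{AB}.\tag{3.5}
$$

The generator of $\mathcal N$ is $k=-\nabla\hat u=e^{-2\beta}\partial_r$. On $\mathcal B$, let $n$ be the generator of $\mathcal H$ with $k\cdot n=-1$, and let $\theta_n$ be its expansion. Requiring $n$ to be null and normal to $\mathcal B$ gives

$$
n^{\hat u}=1,\qquad n^A=\mathcal U^A+b^A,\qquad
n^r=-\frac V{2r}+\frac12b^A\partial_Ar_{\mathcal B},\qquad
b^A\equiv H^{AB}\partial_Br_{\mathcal B}.\tag{3.6}
$$

Now displace the cut by $\delta X=fn+\xi$, with $\xi$ tangent to $\mathcal B$. The functions $\hat u$ and $y^A$ then change at each fixed spacetime point. Varying their defining equations, $\nabla\hat u\cdot\nabla\hat u=0$ and $\nabla\hat u\cdot\nabla y^A=0$, we get

$$
\partial_r\delta\hat u=0,\qquad \partial_r\delta y^A=H^{AB}\partial_B\delta\hat u .
$$

On $\mathscr I^+$ we have $\delta\hat u=-\delta C$ and $\delta y^A=0$. Integrating inward gives $\delta\hat u=-\delta C$ and $\delta y^A=\mathcal G^{AB}\partial_B\delta C$ on $\mathcal B$. The displaced cut still obeys $\hat u(X)=0$, and $Y^A$ is the total variation of $y^A(X)$. Therefore

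$$
f=\delta C,\qquad \xi^A=Y^A-\mathcal G^{AB}\partial_B\delta C-n^A\delta C .\tag{3.7}
$$

We substitute this into (2.4), using $\theta\tau=\theta_nf$ and $dA=r_{\mathcal B}^2\,d^2y$. After one integration by parts, the result is exactly (3.3), with

$$
\boxed{\;J_A=-r_{\mathcal B}^2\,\pi_A,\qquad
2M=r_{\mathcal B}^2\,\theta_n\,\alpha+D_A\big(\mathcal G^{AB}J_B\big)-n^AJ_A\;}\tag{3.8}
$$

Since $\theta_n\ne0$, these equations can be solved uniquely for $\pi_A$ and then for $\alpha$.

Let $\Psi$ denote the map of cuts together with (3.8). We have shown that *$\Psi$ is a local diffeomorphism from the visible part of $\mathcal P$ to $\Gamma$, with $\Psi^*\Theta_\infty=\Theta_{\mathcal B}$. If $\mathcal H$ is achronal, it is a symplectomorphism onto an open subset.* No expansion in the shape, the shear, the curvature or the inverse size has been made.

The map commutes with reparametrizations and sends $\pi_A=0$ to $J_A=0$. It therefore descends to a map from the visible part of $\mathcal P_0$ to $\Gamma_0$, with

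$$
M\,d^2y=\tfrac12\,\alpha\,\theta_n\,dA .\tag{3.9}
$$

Every point of $\Gamma$ is reached from some finite hypersurface. Indeed, any cut of $\mathscr I^+$ bounds a smooth $\mathcal N$ at large $r$, where $\theta_n\simeq-1/r$. We may take for $\mathcal H$ a short ingoing null hypersurface through one of its large spheres.

### 3.3 The global isomorphism for the light cone

On the Minkowski cone, the visible cuts are exactly the convex ones. For a visible cut, $\chi$ is nondegenerate because $x\mapsto y$ is a diffeomorphism, and a negative eigenvalue would produce a caustic.

Conversely, $\chi>0$ excludes caustics. To exclude crossings, take a point $Z=X(x)+\lambda k(y)$ with $\lambda\ge0$ on one of the rays. Then

$$
-k(y')\cdot Z-C(y')=\big[W(y')-L(x)(1+x\cdot y')\big]+\lambda(1-y\cdot y').
$$

By (2.9) this is positive for $y'\ne y$, whereas it would vanish if $Z$ lay on the ray labeled by $y'$.

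On the cone, $n=(p-X)/W$ and $\theta_n=-2/W$. Equation (3.9) becomes

$$
M=-\frac{\alpha\det R}{W},\qquad\text{or}\qquad
M\,d^2y=-\tfrac12\,\alpha L\,(1+|v|^2)\,d^2x .\tag{3.10}
$$

As a direct check, stationarity in (2.9) gives $\delta W(y)/W=\delta L(x)/L$, and this turns (2.5) into $\frac1{4\pi G}\oint d^2y\,M\delta C$.

By Section 2.2, $\Psi$ maps the convex part of $\mathcal P_0$ onto $\{(C,M):T_p-C\in\mathcal W\}$. The map of cuts commutes with Lorentz transformations about $p$. These preserve both potentials, so $\Psi$ commutes with them as well. The generator of a supertranslation $f$ pulls back to an integral over the finite cut,

$$
Q_f=-\frac1{8\pi G}\oint d^2x\;\alpha L\,(1+|v|^2)\,
f\!\left(\frac{(1-|v|^2)x-2v}{1+|v|^2}\right).\tag{3.11}
$$

Taking $f=k^\mu$ gives $P^\mu$.

We now reduce by translations. On the surface $P^\mu=0$, the null directions of the symplectic form are $\delta M=0$ and $\delta C\in\mathcal T$. The reduced phase space is the set of their connected leaves. Above a point $([C],M)$ of $\Gamma_{\rm soft}$, the leaves are the components of

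$$
\{T\in\mathcal T:\ T_p-C+T\in\mathcal W\}.\tag{3.12}
$$

The two properties of $\mathcal W$ show that this open set is convex and nonempty. There is therefore exactly one leaf above each point, and the symplectic form descends to (3.1).

We conclude that *the phase space of convex cuts, reduced at $P^\mu=0$, is symplectomorphic to all of $\Gamma_{\rm soft}$.* The map is (1.2). It is Lorentz covariant, and it carries the flows of (3.11) to supertranslations. The argument uses only (3.12), so the reductions of the finite and asymptotic phase spaces also agree at any other value of $P^\mu$, and with the spin-1 modes included.

Linearizing about a round cut with $\alpha=0$ gives

$$
\delta C=-2\epsilon,\qquad \tfrac14\Box(\Box+2)N=\alpha\bar L .\tag{3.13}
$$

This is the linearization of (1.1), composed with the canonical rotation $(\epsilon,\alpha\bar L)\to(\alpha\bar L,-\epsilon)$.

Non-convex cuts can be included at the price of a length scale $a$. Assign to $X$ the null hyperplane $\{Z:(p-X)\cdot(Z-p)=a^2\}$. A null hyperplane is a point of $\mathscr I^+$, and this assignment is Lorentz covariant. It gives

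$$
C(-x)=T_p(-x)-\frac{a^2}{L(x)},\qquad M(-x)=\frac{\alpha(x)L(x)^3}{a^2},\tag{3.14}
$$

where $M$ is fixed by $M\delta C=\alpha L\,\delta L$. This maps all of $\mathcal P_0$ bijectively onto $\{T_p-C>0\}$. The positive functions share both properties of $\mathcal W$. Hence *the phase space of arbitrary cuts, reduced using (3.14), is also covariantly symplectomorphic to all of $\Gamma_{\rm soft}$.*

### 3.4 Uniqueness of the map

Suppose a symplectomorphism from a Lorentz invariant open set of cuts builds $C$ point by point, assigning to $(x,L(x),DL(x))$ a point of $\mathscr I^+$. Suppose also that this assignment commutes with the connected Lorentz group about $p$.

By (2.7), these data are equivalent to a future null vector $p-X$ and a second, distinct null direction. The Lorentz group acts transitively on such pairs. The stabilizer of $(x,1,0)$ is the group of rotations about $x$, and the image point must be fixed by it.

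The image therefore lies on one of the two generators $y=\pm x$ of $\mathscr I^+$, and its position along that generator determines the whole assignment. The possibilities are

$$
T_p-C=c\,W\ \ \text{at the direction (2.7)},\qquad\text{or}\qquad
T_p-C=\frac cL\ \ \text{at }y=-x,\tag{3.15}
$$

with a constant $c$ that must be nonzero for invertibility. These are the two maps of Section 3.3.

Under a dilatation about $p$, the quantities $L$ and $T_p-C$ scale in the same way. Only the first map respects this. Requiring that a round cut be sent to the cut its rays reach then sets $c=1$.

It remains to fix the momenta. Two symplectomorphisms covering the same map of cuts differ by $\alpha\to\alpha+h$, where $\oint d^2x\,\delta h\wedge\delta L^2=0$. Contracting with a variation of $\alpha$ alone shows that $h$ is a functional of $L$. This is the analogue of the ambiguity in [5].

If $h$ is also a covariant function of $(x,L,DL)$, transitivity forces it to be constant. A constant shift of $\alpha$ is a change in the unit of the clock.

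## 4 Backreaction and memory

### 4.1 Comparison with the Einstein equations

The momenta (3.8) were obtained from symplectic geometry alone. We now compare them with the Bondi mass aspect $m$ and angular momentum aspect $j_A$.

The union $\mathcal H\cup\mathcal N$ is a characteristic initial surface. Its vacuum data are the two degenerate metrics, together with the relative normalization $k\cdot\ell$ and the connection $\pi_A$ on $\mathcal B$ [18]. Seen from $\mathcal H$ alone, $\alpha$ is a choice of clock. It becomes physical when $\mathcal H$ is attached to $\mathcal N$ at fixed $k\cdot\ell$.

We therefore hold fixed the two metrics, the cut and $k\cdot\ell$, and shift $\alpha$ and $\pi_A$ by finite amounts $\Delta\alpha$ and $\Delta\pi_A$. This gives new vacuum data, with $\theta_n$ replaced by $e^{\Delta\alpha}\theta_n$. The hypersurface equations on $\mathcal N$ determine the Bondi aspects of any asymptotically flat development of these data.

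We integrate those equations in Appendix A. Writing $\Delta M$ and $\Delta J_A$ for the changes of (3.8), with its coefficients evaluated in the background, the exact result is

$$
\boxed{\;\Delta j_A=\Delta J_A,\qquad
\Delta m=\Delta M+\tfrac12r_{\mathcal B}^2\theta_n\big(e^{\Delta\alpha}-1-\Delta\alpha\big)
+\tfrac12\mathcal K^{AB}\Delta J_A\Delta J_B\;}\tag{4.1}
$$

where $\mathcal K^{AB}=\int_{r_{\mathcal B}}^\infty dr\,r^{-2}H^{AB}$. Thus *at first order in the momenta, the Einstein equations implement $\Psi$, for every visible cut in every background.* For the angular momentum aspect the agreement is exact.

For the Minkowski cone, start from $\alpha=0$ and keep $\pi_A=0$. The background mass aspect vanishes, and (4.1) reduces to

$$
m=(1-e^\alpha)\frac{\det R}{W}=\frac{e^\alpha-1}{\alpha}\,M .\tag{4.2}
$$

These are the data just outside a null shell with flat interior, as in Penrose's construction [19]. For constant $L$ and $\alpha$, (4.2) reads $e^\alpha=1-2m/L$, which is the Schwarzschild relation. In the linearized theory with vanishing final mass, the Bondi mass-loss equation then identifies the $N$ of (1.2) with the memory radiated after the cut.

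One may ask whether some other symplectomorphism into $\Gamma_0$ has the exact mass aspect (4.2) as its momentum. The symplectic form would then vanish on the level sets of $m$. On such a level set, with $\rho=W/\det R$, the potential (2.5) is

$$
\Theta_{\mathcal B}=\frac1{4\pi G}\oint d^2y\,\frac{\log(1-m\rho)}{\rho}\,\delta W
=-\frac1{4\pi G}\oint d^2y\,\Big(m+\tfrac12m^2\rho+O(m^3)\Big)\delta W .
$$

At a round cut, $W=2L$ and (2.11) gives $\delta\det R=L(\Box+1)\delta W$. Hence $\delta\rho=-L^{-2}(2\Box+1)\delta W$, and

$$
\delta\Theta_{\mathcal B}\big|_{m}=\frac1{4\pi GL^2}\oint d^2y\,\big(m^2+O(m^3)\big)\,\Box\delta W\wedge\delta W .\tag{4.3}
$$

Evaluate this on the pair of variations $\delta W=1$ and $\delta W=g$. The leading term is proportional to $\oint d^2y\,g\,\Box(m^2)$, which is nonzero for some $g$ whenever $m^2$ is not constant. So no such symplectomorphism exists, even near $\alpha=0$. For this gluing, first-order agreement is the best possible. The obstruction is invisible in spherical symmetry.

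### 4.2 Memory from the shape of a cut

Suppose the spacetime is exactly flat in the future of some point, with radiation of arbitrary strength at earlier times. Choose a Bondi frame with vanishing initial shear. The final shear is then the full memory $D_{\langle A}D_{B\rangle}N$ [20].

In the inertial coordinates of the flat region, a late cut of constant Bondi time is some cut $C$. By (2.11) and (2.12), the metric at affine distance $\lambda$ along its wavefront is $(R+\lambda\gamma)^2$. Its Bondi shear is therefore $2R_{\langle AB\rangle}=-2D_{\langle A}D_{B\rangle}C$, so $C=-N/2$ modulo $\mathcal T$.

For a sufficiently late point $p$, the wavefront meets the past cone of $p$ in a convex cut inside the flat region. An observer at $p$ sees it at distance $L(x)$ in the direction $x$. Equation (2.9) gives

$$
N(y)=2\max_x\,L(x)(1+x\cdot y)\pmod{\mathcal T}.\tag{4.4}
$$

The lengths $L(x)$ of a single finite cut thus determine the memory exactly, including its nonlinear part.

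Conversely, choose $p$ so that $W=2\bar L+N/2$. By (2.9), $L(x)$ is the minimum of $W(y)/(1+x\cdot y)$ over $y$. Expanding about $y=x$ gives

$$
L=\bar L+\frac N4-\frac{|DN|^2}{16\bar L}+O(\bar L^{-2}).\tag{4.5}
$$

## 5 Discussion and outlook

Light rays identify the position of a finite cut with a supertranslation, and its parametrization with a superrotation. The symplectic structure then fixes the momenta, and the Einstein equations independently recognize their first-order changes as changes of the Bondi aspects. For the Minkowski cone, convexity makes the identification global after reduction by translations.

Three limitations should be kept in mind. First, radiation enters the symplectomorphism as part of the background, and we have not varied the spin-2 data. Second, we have matched the spin-1 modes to the cotangent bundle of the generalized BMS group. We have not compared this with the reduced brackets of the subleading soft graviton in the full radiative phase space [21]. Third, (4.4) concerns the shape of a wavefront, and an interferometer response would also require the motion of the mirrors.

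For quantization, it may help that $\Psi$ is a point transformation. The Goldstone mode depends on $L$ alone, so it is free of the ordering ambiguity in the product $\alpha L$ noted in [5], and the charges (3.11) are linear in $\alpha$. It would also be interesting to find the quantum counterpart of (4.3), which shows that the exact mass aspects sourced by the edge modes cannot serve as commuting momenta at finite size.

## A Integrating the hypersurface equations

In this appendix we derive (4.1). For the metric (3.4), the vacuum equations along $\mathcal N$ first determine $\beta$ from $h_{AB}$, given $\beta\to0$ at infinity. The next two equations have the form [22]

$$
\partial_r\big(r^4e^{-2\beta}h_{AB}\partial_r\mathcal U^B\big)=\cdots,\qquad
\partial_rV=\frac1{2r^2}D_A\partial_r\big(r^4\mathcal U^A\big)
-\frac{r^4}4e^{-2\beta}h_{AB}\,\partial_r\mathcal U^A\partial_r\mathcal U^B+\cdots .\tag{A.1}
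$$

Throughout this appendix, dots stand for terms built only from $h_{AB}$ and $\beta$ on $\mathcal N$, the function $r_{\mathcal B}$, and $k\cdot\ell$. They are identical for the two data sets and cancel in differences. Divergences of vectors may be taken with the round metric because $\det h=\det\gamma$.

Define

$$
Z_A=\tfrac12r^4e^{-2\beta}h_{AB}\,\partial_r\mathcal U^B,\qquad E=-V+r^2D_A\mathcal U^A .
$$

Then $\partial_r\mathcal U^A=2r^{-2}H^{AB}Z_B$, and (A.1) becomes

$$
\partial_rZ_A=\cdots,\qquad
\partial_rE=D_A\big(H^{AB}Z_B\big)+r^{-2}H^{AB}Z_AZ_B+\cdots .\tag{A.2}
$$

In particular, $\Delta Z_A$ is independent of $r$. Conservation laws of this kind are familiar from characteristic gluing [23].

At infinity, $\mathcal U^A\to0$ and $V=r-2m+o(1)$. The angular momentum aspect enters $\mathcal U^A$ as $-\frac23j^Ar^{-3}$, and the remaining terms through that order are fixed by $h_{AB}$ [17]. Therefore

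$$
\Delta Z_A=\Delta j_A,\qquad \lim_{r\to\infty}\Delta E=2\Delta m .\tag{A.3}
$$

We next express the data on $\mathcal B$ in these variables. Displacing $\mathcal B$ by $\varepsilon n$ moves it into the hypersurface $\hat u=\varepsilon$, where every section has area element $r^2d^2y$. Thus $\theta_n=2n^r/r+D_An^A$, with the derivative taken along $\mathcal B$. Using (3.6), we obtain

$$
r_{\mathcal B}^2\,\theta_n=E+2b^AZ_A+\cdots .\tag{A.4}
$$

For the connection, let $e_A=\partial_A+(\partial_Ar_{\mathcal B})\partial_r$ be the tangent vectors of $\mathcal B$. Since $\ell=(-k\cdot\ell)\,n$ and $k$ is a gradient,

$$
\pi_A=\partial_A\log(-k\cdot\ell)+\tfrac12(\mathcal L_kg)(n,e_A).
$$

The tensor $\mathcal L_kg$ annihilates $\partial_r$, and its angular components depend only on $h_{AB}$ and $\beta$. The metric (3.4) gives

$$
\tfrac12(\mathcal L_kg)\big(\partial_{\hat u}+\mathcal U^B\partial_B,\ \partial_A\big)=-r^{-2}Z_A+\partial_A\beta .
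$$

Hence $\pi_A=-r_{\mathcal B}^{-2}Z_A+\cdots$. With (A.3), this yields $\Delta j_A=-r_{\mathcal B}^2\Delta\pi_A=\Delta J_A$, the first equation of (4.1).

Finally, the difference of the second equation in (A.2) between the two data sets is

$$
\partial_r\Delta E=D_A\big(H^{AB}\Delta J_B\big)+\Delta J_A\,\partial_r\mathcal U^A+r^{-2}H^{AB}\Delta J_A\Delta J_B ,\tag{A.5}
$$

where $\mathcal U^A$ is the background field. We integrate from $r_{\mathcal B}(y)$ to infinity. Because the lower limit depends on $y$, the first term gives $D_A(\mathcal G^{AB}\Delta J_B)+b^A\Delta J_A$. The second gives $-\mathcal U^A\Delta J_A$, evaluated on $\mathcal B$.

By (A.4), the initial value is $\Delta E=r_{\mathcal B}^2\theta_n(e^{\Delta\alpha}-1)-2b^A\Delta J_A$. Adding these contributions and using $n^A=\mathcal U^A+b^A$, we find

$$
2\Delta m=r_{\mathcal B}^2\theta_n\big(e^{\Delta\alpha}-1\big)
+D_A\big(\mathcal G^{AB}\Delta J_B\big)-n^A\Delta J_A+\mathcal K^{AB}\Delta J_A\Delta J_B .\tag{A.6}
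$$

Comparison with (3.8) gives the second equation of (4.1).
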